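\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{notation}[theorem]{Notation}}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\ad{{\rm ad}\,}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phi{\varphi}

\title{Finite $p$-groups with $d$ generators and $d^2/4+O(\sqrt d)$ relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite $p$-group with $d$ generators needs more than $d^2/4$ relations, by the Golod--Shafarevich inequality. Wisliceny showed in 1981 that about $d^2/4+d/2$ relations suffice. We remove the linear term for every prime: for all $p$ and all $d\geq58$, some finite $p$-group with $d$ generators has at most $d^2/4+47\sqrt d$ relations. Consequently, for each $p$, the Golod--Shafarevich bound on the number of generators of a finite $p$-group with at most $r$ relations is attained exactly for all $r$ outside a set of density zero. The groups come from explicit quadratic relations with integer coefficients, which define a nilpotent Lie algebra over every field.
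\end{abstract}

\small
\noindent{\bf MSC:} \ 20D15, 20F05, 17B30, 20E18

\noindent{\bf Keywords:} \ Golod--Shafarevich inequality, finite $p$-groups, quadratic Lie algebras, nilpotency, initial forms
\normalsize

\section{Introduction}

In what follows, $p$ is any prime and $\K$ is any field. For a finite $p$-group $G$, we write $d(G)$ for the least number of generators of $G$ and $r(G)=\dim H^2(G,\F_p)$ for the least number of relations in a presentation of $G$ as a pro-$p$ group. Set
$$
r_p(d)=\min\{r(G):G\ \text{is a finite $p$-group with}\ d(G)=d\}.
$$
The theorem of Golod and Shafarevich \cite{GS}, in the form due to Vinberg \cite{Vi} and Roquette \cite{Ro}, states that
\begin{equation}\label{gs}
r_p(d)>d^2/4.
\end{equation}
How far (\ref{gs}) is from an equality has been asked ever since; see Ershov \cite{Er} for a survey of the subject. Kostrikin \cite{Ko} found groups with roughly $d^2/3$ relations. Wisliceny \cite{W1} then showed that the coefficient $\frac14$ is the right one, by constructing nilpotent Lie algebras and finite $p$-groups with $d^2/4+d/2+O(1)$ relations. As far as we know, no better general bound for groups or Lie algebras has been published.

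The corresponding bounds for finite dimensional associative algebras also have a linear error term. Wisliceny \cite{W2} obtained about $d^2/4+d/2$ relations. Iyudu and Shkarin \cite{IS} lowered this to about $d^2/4+d/4$ and proved that the latter is optimal for semigroup relations.

Thus the order of the difference $r_p(d)-d^2/4$ was left undecided, and in particular whether it grows linearly. We show that it does not, for any prime $p$. We do not compute this difference exactly.

We first fix some terminology and describe the method.

\subsection{Weights}

Let $F(Z)$ be the free Lie algebra over $\K$ on a finite set $Z$, graded by degree. A {\it monomial} is a left-normed commutator $[z_1,z_2,\dots,z_N]$ with $z_i\in Z$. A {\it quadratic relation} is a homogeneous element of degree $2$.

\begin{definition}
A {\it weight} is a function $w:Z\to\R$. The weight of a monomial is the sum of the weights of its letters. The {\it initial form} of a nonzero $f\in F(Z)$ is its nonzero $w$-homogeneous component of least weight. If $L$ is given by the generators $Z$ and a list $R$ of quadratic relations, then $L^w$ is the Lie algebra given by the generators $Z$ and the initial forms of the nonzero members of $R$.
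\end{definition}

Adding a constant to $w$ does not change $L^w$.

We split the $d$ generators into two halves and use $\lfloor d^2/4\rfloor$ relations to express the commutators between the halves through commutators inside the halves. Rewriting a commutator as one with shifted indices is the idea behind the {\it Erh\"ohungssysteme} of Wisliceny \cite{W1}, and passing from Lie algebras to groups is also his route. There are two further ingredients here.

First, none of the algebras $L^w$ that we use is nilpotent. Instead, we let $w$ depend on the frequencies of the letters in the monomial to be rewritten (Lemma~\ref{crit}).

Second, each half contains a block of only $O(\sqrt d)$ generators, indexed by an additive basis. For one critical weight, this block generates a finite dimensional ideal at the cost of $O(\sqrt d)$ additional relations (Lemma~\ref{wall}). Beyond the critical weight, the relations attached to the block supply about $d/2$ further relations in its half at no cost (Lemma~\ref{beyond}).

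\subsection{Main results}

\begin{theorem}\label{lie}
For each $d\geq58$, there is a list of at most $d^2/4+47\sqrt d$ quadratic relations in $d$ generators, with integer coefficients, which defines a nilpotent Lie algebra over every field.
\end{theorem}

\begin{theorem}\label{groups}
For every prime $p$ and every $d\geq58$,
$$
\frac{d^2}{4}<r_p(d)\leq\frac{d^2}{4}+47\sqrt d.
$$
\end{theorem}

In applications, (\ref{gs}) is usually read as the bound $d(G)<2\sqrt{r(G)}$. Let $d_p(r)$ be the largest value of $d(G)$ for a finite $p$-group $G$ with $r(G)\leq r$. Then $d_p(r)\leq\lceil2\sqrt r\,\rceil-1$. Wisliceny's estimate gives equality for only boundedly many $r$ between consecutive numbers $d^2/4$. Ours gives it for almost all $r$.

\begin{corollary}\label{dens}
There is a set of positive integers, with only $O(n^{3/4})$ elements below $n$, such that
$$
d_p(r)=\lceil2\sqrt r\,\rceil-1
$$
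for every prime $p$ and every positive integer $r$ outside this set.
\end{corollary}

\section{Auxiliary results}

We write $H(\mathfrak a)$ for the union of the terms of the upper central series of a Lie algebra $\mathfrak a$. Each of these terms is invariant under all derivations of $\mathfrak a$, hence so is $H(\mathfrak a)$. Suppose that $\mathfrak a$ is generated by a finite set $G$. Then an element $a\in\mathfrak a$ lies in $H(\mathfrak a)$ provided $[a,G]\subseteq H(\mathfrak a)$. If $G\subseteq H(\mathfrak a)$, then $\mathfrak a$ is nilpotent and finite dimensional.

\subsection{A nilpotency criterion}

Let $L$ be given by the generators $Z$ and a finite list $R$ of quadratic relations. Let $\Delta\subset\R^Z$ be the simplex of probability vectors. For $\mu\in\R^Z$ and $Z_1\subseteq Z$, set $\mu(Z_1)=\sum_{z\in Z_1}\mu(z)$.

\begin{definition}\label{excl}
A weight $w$ {\it excludes} $\mu\in\Delta$ if at least one of the following holds:
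\begin{itemize}\itemsep=-2pt
\item[(1)] some $z\in Z$ with $\mu(z)>0$ generates a finite dimensional ideal of $L^w$;
\item[(2)] there is a partition $Z=Z_1\sqcup Z_2$ with $\mu(Z_1)>0$ and $\mu(Z_2)>0$ such that $[Z_1,Z_2]$ generates a finite dimensional ideal of $L^w$.
\end{itemize}
\end{definition}

\begin{lemma}\label{crit}
Let $\Phi:\R^Z\to\R$ be continuously differentiable. If the weight $\nabla\Phi(\mu)$ excludes $\mu$ for every $\mu\in\Delta$, then $L$ is nilpotent.
\end{lemma}

\begin{proof}
Suppose that $L$ is not nilpotent. For each $N$, consider the monomials of degree $N$ that are nonzero in $L$. Among them choose $m_N$ whose multidegree $\nu_N\in\Z^Z$ gives the largest value of $\Phi(\nu_N/N)$. Along a subsequence, $\nu_N/N$ converges to some $\mu\in\Delta$. From now on, $N$ is a large member of this subsequence and $w=\nabla\Phi(\mu)$.

Let $J$ be the ideal of $F(Z)$ generated by $z$ in case (1) of Definition~\ref{excl}, and by $[Z_1,Z_2]$ in case (2). Then $m_N\in J$. In case (1), this is because $m_N$ involves $z$. In case (2), it is because $m_N$ involves letters from both parts, while $F(Z)/J=F(Z_1)\times F(Z_2)$.

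The ideal $J$ is spanned by the monomials that begin with $z$, respectively with one letter from each part. Hence, keeping the multidegree $\nu_N$, we may assume that $m_N$ is such a monomial.

Fix $D\geq2$ such that the image of $J$ in $L^w$ vanishes in degree $D$. Write $m_N=[c,z_{D+1},\dots,z_N]$, where $c\in J$ is a monomial of degree $D$. Then $c$ lies in the ideal generated by the initial forms of the relations. Hence $c$ is a linear combination of elements $[f_0,a_3,\dots,a_D]$ of weight $w(c)$, where $a_i\in Z$ and $f_0$ is the initial form of some $f\in R$.

In $L$ we may replace each $f_0$ by $f_0-f$. Therefore $c$ is equal in $L$ to a linear combination of monomials of degree $D$ and of weight greater than $w(c)$. There are finitely many monomials of degree $D$, so these weights are at least $w(c)+\gamma$, where $\gamma>0$ does not depend on $N$.

It follows that some monomial of degree $N$, nonzero in $L$, has multidegree $\nu$ with
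$$
\|\nu-\nu_N\|_1\leq2D\quad\text{and}\quad w\cdot(\nu-\nu_N)\geq\gamma.
$$
By the mean value theorem and the continuity of $\nabla\Phi$,
$$
N\bigl(\Phi(\nu/N)-\Phi(\nu_N/N)\bigr)=w\cdot(\nu-\nu_N)+o(1)\geq\gamma+o(1).
$$
For large $N$, this contradicts the choice of $m_N$.
\end{proof}

\subsection{An additive basis}

\begin{notation}\label{setA}
Let $h\geq6$ be an integer. Put $B_0=\{0,1,\dots,h-1\}$, $B_1=h^2+B_0$ and
$$
A=B_0\cup\{kh,\,kh+1:1\leq k\leq h-1\}\cup B_1.
$$
Thus $|A|=4h-2$, and $kh\in A$ for $0\leq k\leq h$.
\end{notation}

Sets made of two intervals and an arithmetic progression are classical examples of thin additive bases; they go back to Rohrbach \cite{Roh}. We need the following property of $A$.

\begin{lemma}\label{graph}
Let $h\leq\lambda\leq h^2-2h$ be an integer. For $u,t\in A$, draw an arrow $u\to t$ if $\lambda+t-u\in A$. Then, for any $u_0\in B_0$ and $u_1\in B_1$, each element of $A$ is the end of a directed path of length $h$ starting at $u_0$ or at $u_1$.
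\end{lemma}

\begin{proof}
If $u,t$ lie in the same $B_i$, then $1\leq\lambda+t-u<h^2$. So there is an arrow $u\to t$ whenever $t$ is congruent to $u-\lambda$ or to $u-\lambda+1$ modulo $h$. Each $B_i$ is a complete system of residues modulo $h$. Hence all of $B_i$ is reached from $u_i$ in $h-1$ steps.

It remains to find, for $t\in A$, an arrow from $B_0\cup B_1$ to $t$. Write $\lambda+t=kh+u$ with $u\in B_0$; then $1\leq k<2h$. If $k\leq h$, then $u\to t$. If $k>h$, then $h^2+u\to t$.
\end{proof}

\subsection{A finite dimensional bimodule}

Let $b$ be an integer with $h<b\leq h^2-2h$, and let $T=\K\langle x_{h+1},\dots,x_b\rangle$ be the free associative algebra. In this subsection, $x_l=0$ for all other $l$. Let $E=\bigoplus_{u\in A}Te_u$ be the graded $T$-bimodule in which the basis elements $e_u$ have degree $1$ and commute with $T$. For $v\in A$, define a homomorphism of left modules $\sigma_v:E\to E$ by
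$$
\sigma_v(e_u)=\sum_{t\in A}x_{u+v+1-t}\,e_t.
$$

\begin{lemma}\label{module}
Let $N\subseteq E$ be a graded sub-bimodule, invariant under every $\sigma_v$ and containing the elements
\begin{equation}\label{seed}
\sum_{u=0}^{h-1}x_{kh-u}\,e_{c+u},\qquad 1\leq k\leq h,\quad c\in\{0,h^2\}.
\end{equation}
Then $E/N$ is finite dimensional.
\end{lemma}

\begin{proof}
For $h<l\leq b+1$, let $T_l$ and $E_l$ be obtained from $T$ and $E$ by setting $x_j=0$ for all $j<l$. Let $N_l$ be the image of $N$ in $E_l$. We show by downward induction on $l$ that $E_l/N_l$ is finite dimensional. This is clear for $l=b+1$, and $l=h+1$ is the required statement.

Let $l\leq b$, and let $\mathfrak b$ be the ideal of $T_l$ generated by $x_l$. For $u\in A$, the set
$$
J_u=\Bigl\{f\in T_l:\ fe_u\in N_l+\sum_{t<u}T_le_t\Bigr\}
$$
is a two-sided ideal of $T_l$.

Take $k=\lceil l/h\rceil$ and $u_0=kh-l\in B_0$. In (\ref{seed}), the terms with $u>u_0$ vanish in $E_l$, and the term with $u=u_0$ has coefficient $x_l$. Hence $\mathfrak b\subseteq J_{u_0}$ and $\mathfrak b\subseteq J_{h^2+u_0}$.

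Now let $u\to t$ be an arrow from Lemma~\ref{graph} with $\lambda=l-1$, and put $v=l-1+t-u\in A$. Let $n=\sum_{u'\leq u}f_{u'}e_{u'}\in N_l$. The coefficient of $e_{t'}$ in $\sigma_v(n)\in N_l$ is
$$
\sum_{u'\leq u}f_{u'}\,x_{l+(u'-u)+(t-t')}.
$$
This is $0$ for $t'>t$ and is $f_ux_l$ for $t'=t$. Thus $J_ux_l\subseteq J_t$, and so $J_u\mathfrak b\subseteq J_t$. By Lemma~\ref{graph}, $\mathfrak b^{h+1}\subseteq J_t$ for every $t\in A$. Eliminating the $e_t$ one at a time, from the largest index to the smallest, we get
\begin{equation}\label{power}
\mathfrak b^{(h+1)|A|}E_l\subseteq N_l.
\end{equation}

By the induction hypothesis, $E_l/(N_l+\mathfrak bE_l)=E_{l+1}/N_{l+1}$ is finite dimensional. So $\mathfrak aE_l\subseteq\mathfrak bE_l+N_l$, where $\mathfrak a$ is the span of the words of length at least $D$, for a suitable $D$. Since $\mathfrak aE_l=E_l\mathfrak a$ and $N_l\mathfrak a\subseteq N_l$, induction on $j$ gives
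$$
\mathfrak a^{j+1}E_l=(\mathfrak a^jE_l)\mathfrak a\subseteq\mathfrak b^j\mathfrak aE_l+N_l\subseteq\mathfrak b^{j+1}E_l+N_l.
$$
Together with (\ref{power}), this shows that $E_l/N_l$ is finite dimensional.
\end{proof}

\section{The relations}

Fix $d\geq58$. Let $h$ be the largest integer with $h^2-h-1\leq\lfloor d/2\rfloor$. Then $h\geq6$ and $\lceil d/2\rceil\leq h^2+h-1$. The numbers $b=\lceil d/2\rceil-3h+1$ and $b'=\lfloor d/2\rfloor-3h+1$ therefore satisfy
\begin{equation}\label{bb}
h^2-4h\leq b,b'\leq h^2-2h,\qquad |b-b'|\leq1.
\end{equation}
With $A$ as in Notation~\ref{setA}, the set of generators is $Z=P\sqcup P'$, where $P=X\sqcup Y$, $P'=X'\sqcup Y'$ and
$$
\begin{array}{ll}
X=\{x_l:h\leq l\leq b\},\qquad&Y=\{y_u:u\in A\},\\[2pt]
X'=\{x'_l:h\leq l\leq b'\},&Y'=\{y'_u:u\in A\}.
\end{array}
$$
Thus $|P|=\lceil d/2\rceil$ and $|P'|=\lfloor d/2\rfloor$. From here on, a letter whose index is outside the indicated range stands for $0$.

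For $a'\in P'$ and $a\in P$, define a quadratic element $\phi(a',a)\in F(P)$ as follows:
\begin{equation}\label{phi}
\begin{array}{l}
\phi(x'_j,x_l)=[x_{j+1},x_{l+1}],\\[4pt]
\phi(y'_v,x_l)=[y_v,x_{l+1}],\\[4pt]
\phi(x'_j,y_u)=[x_{j+1},y_u]+[y_{j-h+2},y_{u+h-1}],\\[4pt]
\phi(y'_v,y_u)=\sum\limits_{t\in A}[x_{u+v+1-t},y_t]+[y_v,y_{u+1}]+[x_h,x_{u+v+2-h}].
\end{array}
\end{equation}
Define $\phi(a,a')\in F(P')$ by the same formulas, with primed and unprimed letters interchanged.

Let $L$ be the Lie algebra given by the generators $Z$ and the relations in the following table. Relations (R1--R3) are imposed both as written and with all letters primed.
$$
\begin{array}{|l|l|l|}
\hline
\text{Label}&\text{Relation}&\text{Range}\\ \hline
\text{R0}&[a',a]=\phi(a',a)-\phi(a,a')&a\in P,\ a'\in P'\\ \hline
\text{R1}&[x_h,y_v]=0&v\in A\\ \hline
\text{R2}&[y_{kh},y_v]=0&v\in A;\ \ k=0\ \text{or}\ h-4\leq k\leq h\\ \hline
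\text{R3}&\sum_{u=0}^{h-1}[x_{kh-u},y_{c+u}]=0&1\leq k\leq h;\ \ c\in\{0,h^2\}\\ \hline
\end{array}
$$
Below we use no properties of $b,b'$ other than (\ref{bb}). Hence every statement remains true when primed and unprimed letters are interchanged.

\begin{lemma}\label{count}
The number of relations of $L$ is at most $d^2/4+47\sqrt d$.
\end{lemma}

\begin{proof}
There are $\lfloor d^2/4\rfloor$ relations (R0), and at most $2(7|A|+2h)=60h-28$ others. Since $(h-1)^2\leq h^2-h-1\leq d/2$, we have $60h-28\leq60\sqrt{d/2}+32$. For $d\geq58$, this is less than $47\sqrt d$.
\end{proof}

\section{Degenerations of $L$}

Let $\omega$ be the weight that assigns to each generator its index. Define weights $w_\theta$ for $-1<\theta\leq2$ by
$$
\begin{array}{llll}
w_\theta=\omega\ \text{on}\ X,\quad&w_\theta=\omega\ \text{on}\ Y,&w_\theta=\omega+\theta\ \text{on}\ P'\quad&\text{if}\ -1<\theta\leq1;\\[2pt]
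w_\theta=\omega\ \text{on}\ X,&w_\theta=\omega+\theta-1\ \text{on}\ Y,\quad&w_\theta=\omega+\theta\ \text{on}\ P'&\text{if}\ 1\leq\theta\leq2.
\end{array}
$$
Write $L_\theta$ for $L^{w_\theta}$. Relations (R1--R3) are homogeneous for each $w_\theta$, so they hold in each $L_\theta$.

In the relation (R0) for the pair $(a',a)$, call the weight of a term minus $\omega(a)+\omega(a')$ the {\it excess} of this term. With respect to $\omega$, the terms in (\ref{phi}) of the shape $[x,x]$ have excess $2$, and all other terms in (\ref{phi}) have excess $1$.

\begin{lemma}\label{gate}
If $-1<\theta<1$, then $[P',P]=0$ in $L_\theta$.
\end{lemma}

\begin{proof}
The excess of $[a',a]$ is $\theta$. It is at least $1$ for the terms of $\phi(a',a)$, and at least $1+2\theta$ for those of $\phi(a,a')$. Both numbers are greater than $\theta$.
\end{proof}

For $\theta=1+\eta$ with $0\leq\eta\leq1$, the excesses of the terms of (R0) are as follows. In the last column, the terms come from $\phi(a,a')$; in the three columns before it, they come from $\phi(a',a)$.
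\begin{equation}\label{excess}
\begin{array}{|l|c|c|c|c|c|c|}
\hline
\text{Term}&[a',x]&[a',y]&[x,y]&[y,y]&[x,x]&[P',P']\\ \hline
\text{Excess}&1+\eta&1+2\eta&1+\eta&1+2\eta&2&\geq3+2\eta\\ \hline
\end{array}
\end{equation}

\begin{lemma}\label{wall}
The ideal $I$ of $L_1$ generated by $Y$ is finite dimensional and contains $[P',X]$.
\end{lemma}

\begin{proof}
By (\ref{excess}) with $\eta=0$, the following relations hold in $L_1$:
\begin{align}
[x'_j,x_l]&=0,\label{a1}\\
[y'_v,x_l]&=[y_v,x_{l+1}],\label{a2}\\
[x'_j,y_u]&=[x_{j+1},y_u]+[y_{j-h+2},y_{u+h-1}],\label{a3}\\
[y'_v,y_u]&=\textstyle\sum_{t\in A}[x_{u+v+1-t},y_t]+[y_v,y_{u+1}].\label{a4}
\end{align}
All right-hand sides lie in the ideal generated by $Y$ in the subalgebra generated by $P$. That ideal is therefore invariant under $\ad P'$ and coincides with $I$. In particular, $[P',P]\subseteq I$.

{\bf Step 1:} $M=I/[I,I]$ is finite dimensional.

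The elements of $I$ act trivially on $M$. So $M$ is generated by $Y$ under the operators $\ad x_l$, and on $M$ these operators commute with $\ad P'$. Take $E$ as in Lemma~\ref{module} and define a graded linear map $\pi:E\to M$ by
$$
\pi(x_{l_1}\cdots x_{l_k}e_u)=(\ad x_{l_1})\cdots(\ad x_{l_k})\,y_u+[I,I].
$$
If $h<l\leq b$, then $x'_{l-1}$ is a generator, by (\ref{bb}). By (\ref{a3}),
\begin{equation}\label{right}
(\ad x'_{l-1})\,\pi(n)=\pi(nx_l)\qquad(n\in E).
\end{equation}
Thus $\pi(E)$ is spanned by images of elements of the form
\begin{equation}\label{gens}
(\ad x'_{j_1})\cdots(\ad x'_{j_k})\,y_u\qquad(k\geq0,\ u\in A).
\end{equation}
By (\ref{a1}) and (R1), $x_h$ commutes with all of these. Hence $\pi(E)$ is invariant under every $\ad x_l$, and $\pi$ is onto.

Let $N=\ker\pi$. It is a left submodule by the definition of $\pi$, and a right submodule by (\ref{right}). By (\ref{a4}) and (R1), $(\ad y'_v)\,\pi(n)=\pi(\sigma_v(n))$, so $N$ is invariant under $\sigma_v$. By (R3) and (R1), $N$ contains the elements (\ref{seed}). Lemma~\ref{module} shows that $M$ is finite dimensional.

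Since $I$ is positively graded, it follows that $I$ is generated as a Lie algebra by finitely many of the elements (\ref{gens}). Put $H=H(I)$. This is an ideal of $L_1$.

{\bf Step 2:} $[X,I]\subseteq H$.

The set $C=\{g\in L_1:[g,I]\subseteq H\}$ is an ideal of $L_1$. Since $I$ is finitely generated, $C\cap I=H$. Observe that
\begin{equation}\label{obs}
[x_l,Y]\subseteq H\quad\text{implies}\quad x_l\in C.
\end{equation}
Indeed, by (\ref{a1}), $\ad x_l$ then maps all the generators (\ref{gens}) of $I$ into $H$.

By (R1) and (\ref{obs}), $x_h\in C$. If $x_l\in C$ and $l<b$, then (\ref{a2}) gives
$$
[y_v,x_{l+1}]=[y'_v,x_l]\in C\cap I=H\qquad(v\in A),
$$
so $x_{l+1}\in C$ by (\ref{obs}). Hence $X\subseteq C$.

{\bf Step 3:} $Y\subseteq H$.

By Step~2, $I/H$ is generated by the image of $Y$. Therefore $y_t\in H$ whenever $[Y,y_t]\subseteq H$. In particular, (R2) gives $y_{kh}\in H$ for $k=0$ and for $h-4\leq k\leq h$.

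If $y_u\in H$, then (\ref{a4}) and Step~2 give $[y_v,y_{u+1}]\in H$ for all $v\in A$. Thus
\begin{equation}\label{next}
y_u\in H\quad\text{implies}\quad y_{u+1}\in H.
\end{equation}
So $y_u\in H$ for every $u\in A$ with $u\leq h+1$ or $u\geq h^2-4h$.

The remaining indices are $kh$ and $kh+1$ with $2\leq k\leq h-5$. We treat them by induction on $k$. Let $u=(k-1)h+1$, so that $y_u\in H$, and let $v\in A$.

If $2\leq v\leq h^2-5h+2$, then $j=v+h-2$ satisfies $h\leq j\leq b'$. By (\ref{a3}) and Step~2,
$$
[y_v,y_{kh}]\equiv[x'_j,y_u]\equiv0\pmod H.
$$
Otherwise $v\leq1$ or $v\geq h^2-4h$. Then $y_v\in H$, and again $[y_v,y_{kh}]\in H$. Hence $y_{kh}\in H$, and $y_{kh+1}\in H$ by (\ref{next}).

Since $H$ is an ideal of $L_1$ containing $Y$, we have $I=H$. As $I$ is finitely generated, it is finite dimensional.
\end{proof}

\begin{lemma}\label{beyond}
If $1<\theta<2$, then $[X,Z\setminus X]=0$ in $L_\theta$. The ideal of $L_2$ generated by $X$ is finite dimensional.
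\end{lemma}

\begin{proof}
Let $\theta=1+\eta$ with $0<\eta\leq1$. For $h<l\leq b$, (\ref{excess}) shows that the initial form of (R0) for the pair $(x'_{l-1},y_u)$ is $\pm[x_l,y_u]$. Together with (R1), this gives $[X,Y]=0$ in $L_\theta$. The pair $(y'_v,x_l)$ yields $[y'_v,x_l]=[y_v,x_{l+1}]=0$. Hence $X$ commutes with $Y\cup Y'$.

{\bf Case 1:} $\eta<1$. The pair $(x'_j,x_l)$ yields $[x'_j,x_l]=0$. This proves the first statement.

{\bf Case 2:} $\eta=1$. Now the pair $(x'_j,x_l)$ yields
\begin{equation}\label{b1}
[x'_j,x_l]=[x_{j+1},x_{l+1}].
\end{equation}
So the subalgebra $\mathfrak x$ generated by $X$ is an ideal of $L_2$.

Let $h<l\leq b$. Write $l+h-2=u+v$, where $u\in B_0$ and $v$ is a multiple of $h$; then $v\in A$. By (\ref{excess}), the pair $(y'_v,y_u)$ yields
$$
\textstyle\sum_{t\in A}[x_{u+v+1-t},y_t]+[x_h,x_l]=0.
$$
Since $[X,Y]=0$, we get $[x_h,x_l]=0$. Thus $x_h$ is central in $\mathfrak x$.

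Suppose that $x_l\in H(\mathfrak x)$ and $l<b$. By (\ref{b1}) with $h\leq j\leq b-1$, we have $[x_i,x_{l+1}]\in H(\mathfrak x)$ for $h<i\leq b$. This also holds for $i=h$. So $x_{l+1}\in H(\mathfrak x)$. By induction, $X\subseteq H(\mathfrak x)$, and $\mathfrak x$ is finite dimensional.
\end{proof}

\section{Proof of Theorem~\ref{lie}}

In view of Lemma~\ref{count}, we have to show that $L$ is nilpotent. Choose continuously differentiable functions $f,g:\R\to\R$ with derivatives
$$
f'(t)=\begin{cases}1&\text{if }t\leq\frac13,\\ 3-6t&\text{if }\frac13\leq t\leq\frac23,\\ -1&\text{if }t\geq\frac23,\end{cases}
\qquad
g'(t)=\begin{cases}0&\text{if }t\leq\frac23,\\ 2-3t&\text{if }t\geq\frac23,\end{cases}
$$
and set
$$
\Phi(\mu)=\sum_{z\in Z}\omega(z)\mu(z)+f(\mu(P))+g(\mu(X))+g(\mu(X')).
$$
By Lemma~\ref{crit}, it suffices to check that $\nabla\Phi(\mu)$ excludes $\mu$ for each $\mu\in\Delta$. Interchanging primed and unprimed letters changes $\Phi$ on $\Delta$ by a constant, and changes $\nabla\Phi(\mu)$ by a constant weight. So we may assume that $\mu(P)\geq\frac12$. Then $g'(\mu(X'))=0$, and up to a constant weight $\nabla\Phi(\mu)=w_\theta$, where
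$$
\theta=-f'(\mu(P))-g'(\mu(X))\in[0,2].
$$

{\bf Case 1:} $\mu(P)<\frac23$. Here $\theta<1$, and both $\mu(P)$ and $\mu(P')$ are positive. By Lemma~\ref{gate}, condition (2) of Definition~\ref{excl} holds for the partition $P\sqcup P'$.

{\bf Case 2:} $\mu(P)\geq\frac23$ and $\mu(X)\leq\frac23$. Here $\theta=1$. If $\mu(Y)>0$, then condition (1) holds by Lemma~\ref{wall}. If $\mu(Y)=0$, then $\mu(X)=\frac23$. Since $[X,Z\setminus X]\subseteq I$, Lemma~\ref{wall} gives condition (2) for the partition $X\sqcup(Z\setminus X)$.

{\bf Case 3:} $\frac23<\mu(X)<1$. Here $1<\theta<2$. By Lemma~\ref{beyond}, condition (2) holds for the partition $X\sqcup(Z\setminus X)$.

{\bf Case 4:} $\mu(X)=1$. Here $\theta=2$, and condition (1) holds by Lemma~\ref{beyond}.

These cases cover all $\mu$ with $\mu(P)\geq\frac12$, so $L$ is nilpotent. \qed

\section{Proofs of Theorem~\ref{groups} and Corollary~\ref{dens}}

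We cannot afford $d$ additional relations to make the generators torsion. Instead, we multiply the relators by random elements of higher order. The estimate involved is a count of surjections of the kind used by Boston and Ellenberg \cite{BE} for random pro-$p$ groups.

Let $D_j(G)$ be the Zassenhaus filtration of a finitely generated pro-$p$ group $G$. We use the following facts from \cite{DDMS}.
\begin{itemize}\itemsep=-2pt
\item The sum $\bigoplus_jD_j(G)/D_{j+1}(G)$ is a graded restricted Lie algebra over $\F_p$, generated by its first component \cite[Chapter~12]{DDMS}.
\item If $D_j(G)=D_{j+1}(G)$ for some $j$, then $G$ has finite rank \cite[Theorem~11.4]{DDMS}. A pro-$p$ group of finite rank is $p$-adic analytic.
\end{itemize}

The next lemma is known from the theory of just infinite analytic groups; see \cite{KLP}. We include the short argument.

\begin{lemma}\label{countable}
There is a countable family of infinite pro-$p$ groups such that every infinite $p$-adic analytic pro-$p$ group maps onto a member of this family.
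\end{lemma}

\begin{proof}
Let $G$ be such a group and let $\mathfrak g\neq0$ be its Lie algebra over $\Q_p$.

{\bf Case 1:} $\mathfrak g$ is not solvable. Then $G$ acts on the semisimple quotient $\mathfrak s\neq0$ of $\mathfrak g$ by its radical. All derivations of $\mathfrak s$ are inner, so the image of $G$ is a compact open subgroup of ${\rm Aut}(\mathfrak s)$, and it is infinite. There are finitely many semisimple Lie algebras over $\Q_p$ of each dimension. Each group ${\rm Aut}(\mathfrak s)$ is second countable, so it has only countably many compact open subgroups.

{\bf Case 2:} $\mathfrak g$ is solvable. Then $[\mathfrak g,\mathfrak g]\neq\mathfrak g$, so an open normal uniform subgroup $U$ of $G$ has infinite abelianization. Factor out the preimage in $U$ of the torsion subgroup of $U/[U,U]$. We obtain a quotient of $G$ with a normal subgroup $\Z_p^m$, $m\geq1$, whose factor group $K$ is finite. For given $K$ and $m$, there are finitely many $\Z_p[K]$-lattices of rank $m$ up to isomorphism, by the local Jordan--Zassenhaus theorem \cite{CR}. For each of them, $H^2(K,\Z_p^m)$ is finite. So there are only countably many such quotients.
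\end{proof}

\begin{lemma}\label{lift}
Suppose that a nilpotent Lie algebra over $\F_p$ is given by $d$ generators and $r>d$ quadratic relations. Then there is a finite $p$-group $G$ with $d(G)=d$ and $r(G)\leq r$.
\end{lemma}

\begin{proof}
Let $c$ be the nilpotency class of the Lie algebra, and let $\mathcal F$ be the free pro-$p$ group on $g_1,\dots,g_d$. Replace each relation $\sum_{i<j}c_{ij}[z_i,z_j]$ by the word $\prod_{i<j}[g_i,g_j]^{c_{ij}}$, where the $c_{ij}$ are lifted to integers. This gives words $\rho_1,\dots,\rho_r$. For $t=(t_1,\dots,t_r)\in D_3(\mathcal F)^r$, let
$$
G_t=\langle g_1,\dots,g_d\mid\rho_1t_1,\dots,\rho_rt_r\rangle
$$
in the category of pro-$p$ groups. The relators lie in the Frattini subgroup of $\mathcal F$, so $d(G_t)=d$. It is enough to find $t$ for which $G_t$ is finite.

The images of the $g_i$ in $\bigoplus_jD_j(G_t)/D_{j+1}(G_t)$ satisfy the given quadratic relations. Hence they generate a Lie subalgebra concentrated in degrees at most $c$. The whole restricted algebra is spanned by a homogeneous basis of this subalgebra and the iterated $p$-th powers of the basis elements. So it is concentrated in the degrees $ip^k$ with $i\leq c$, and some component is zero. Therefore every $G_t$ is $p$-adic analytic.

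Now choose $t$ at random with respect to the Haar probability measure on $D_3(\mathcal F)^r$, and let $m=|\mathcal F:D_3(\mathcal F)|$. Let $K$ be a finite group. There are at most $|K|^d$ epimorphisms $\psi:\mathcal F\to K$. For each of them, the elements $\psi(t_i)$ are independent and uniformly distributed on a subgroup of order at least $|K|/m$. Hence the probability that $G_t$ maps onto $K$ is at most
$$
|K|^d\,(m/|K|)^r=m^r|K|^{d-r}.
$$

An infinite pro-$p$ group has arbitrarily large finite quotients, and $r>d$. So $G_t$ maps onto any fixed infinite pro-$p$ group with probability $0$. By Lemma~\ref{countable}, $G_t$ is finite for almost all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{groups}$]
The lower bound is (\ref{gs}). For the upper bound, apply Lemma~\ref{lift} to the algebra $L$ over $\F_p$. It is nilpotent by Theorem~\ref{lie}, and its list of relations has at least $\lfloor d^2/4\rfloor>d$ members.
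\end{proof}

\begin{proof}[Proof of Corollary~$\ref{dens}$]
Given $r$, put $d=\lceil2\sqrt r\,\rceil-1$. This is the largest integer with $d^2/4<r$, so $d_p(r)\leq d$ by (\ref{gs}). By Theorem~\ref{groups}, equality holds for every $p$ unless $d<58$ or $d^2/4<r<d^2/4+47\sqrt d$. The number of such $r$ below $n$ is
$$
O\Bigl(\sum_{d<2\sqrt n}\sqrt d\Bigr)=O(n^{3/4}).\qedhere
$$
\end{proof}

\section{More remarks}

Theorem~\ref{groups} leaves the exact value of $r_p(d)$ open. In particular, we do not show that $r_p(d)=\lfloor d^2/4\rfloor+1$ for large $d$. We have not tried to optimize the constant $47$; with this constant, our bound is better than Wisliceny's once $d$ exceeds about $9000$. The presentations of groups obtained here are pro-$p$ presentations, as in (\ref{gs}). We make no claim about presentations of the same groups as abstract groups.

The exponent $\frac12$ comes from the size of the block $Y$. In Lemma~\ref{module}, each letter of $X$ has to occur as a coefficient of each $e_t$, either in some $\sigma_v(e_u)$ or in one of the elements (\ref{seed}). There are $|Y|^2+O(|Y|)$ such coefficients, so $|Y|$ must be of order at least $\sqrt d$. Relations (R1) alone then contribute this order. A smaller error term would need a different way of making the ideal in Lemma~\ref{wall} finite dimensional.

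\end{document}
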